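\documentclass{article}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.1cm,right=2.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,shuffle}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\word}[1]{{\boldsymbol{#1}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sig}{\widehat{\mathbb{X}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Span}{\operatorname{Span}}

\title{Linear independence of time-augmented signature components\\ beyond smooth uniformly elliptic diffusions}
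\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The terminal value of the time-augmented signature of a $d$-dimensional process, truncated at order $N$, has at most $(d+1)^N$ linearly independent components. Bourdon, Jourdain and Andr\`es proved that this bound is attained by uniformly elliptic diffusions with smooth coefficients. We prove that it is attained by every continuous semimartingale which, with positive probability, is elliptic on some interval ending at the terminal time. Neither a Markov property nor any regularity of the coefficients is needed, and on this event each non-trivial combination of basis components is almost surely non-zero. Under uniform bounds we obtain a small-ball inequality of Carbery--Wright type, although the signature may have no density. For the affine interpolation on an arbitrary grid, $N$ steps are necessary and sufficient. Finally, for degenerate diffusions with analytic coefficients, we give a necessary and sufficient condition for the truncated signature to have a density. It shows that a single Brownian motion can produce linear independence at all orders, in any dimension.
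\end{abstract}

\tableofcontents

\section{Introduction}

The iterated integrals of a path are widely used as regressors for path-dependent quantities. The coefficients of such a regression are identifiable only if the regressors are linearly independent as random variables. This paper studies when that is the case.

Fix integers $d,N\ge1$ and a horizon $T>0$. Let $\W_N$ (resp.\ $\W_{\le N}$) be the set of words of length $N$ (resp.\ at most $N$) in the letters $\word0,\dots,\word d$, and let $\|\word w\|$ be the length of $\word w$. For an $\R^d$-valued continuous semimartingale or continuous path of finite variation $X$, put $\widehat X_t=(t,X_t)$, time being the coordinate $\word0$. The components of the time-augmented signature are the Stratonovich integrals
\[
\Sig_t^{\word{i_1\cdots i_k}}=\int_{0<s_1<\dots<s_k<t}\circ d\widehat X^{\word{i_1}}_{s_1}\cdots\circ d\widehat X^{\word{i_k}}_{s_k},
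\]
the empty word giving $1$. We write $\langle\ell,\Sig_t\rangle$ for the linear extension to combinations $\ell$ of words. If $\word0_k$ is the word made of $k$ zeros, the shuffle identity gives
\begin{equation}\label{eq:shuffle}
\langle\word w\shuffle\word0_k,\Sig_T\rangle=\frac{T^k}{k!}\,\Sig_T^{\word w}.
\end{equation}
These relations hold for every path, and they lead to the following notion.

\begin{definition}[Basis of words, \cite{BJA}]
A set $B\subset\W_{\le N}$ is a basis of words for $\W_N$ when the elements $\word w\shuffle\word0_{N-\|\word w\|}$, $\word w\in B$, form a basis of $\Span(\W_N)$.
\end{definition}

Such a set has $(d+1)^N$ elements, and by \eqref{eq:shuffle} its components span all those of order at most $N$. Examples are $\W_N$ itself and the set $\W^*_{\le N}$ of words of length at most $N$ that do not end with $\word0$ \cite{DTD,BJA}. The family $(\Sig_T^{\word w})_{\word w\in B}$ is linearly independent for the almost-sure equality exactly when the law of $X$ creates no relation beyond \eqref{eq:shuffle}.

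Bourdon, Jourdain and Andr\`es \cite[Theorem 4]{BJA} proved this independence for the solution of $dX_t=b(t,X_t)dt+\sigma(t,X_t)d\beta_t$, when $b$ is $C^3$, $\sigma$ is $C^4$, both have linear growth and $\sigma\sigma^\top$ is uniformly elliptic. They also allow a measurable drift when $\sigma$ is the identity. A limiting argument then gives independence for affine interpolations on sufficiently fine grids, with no bound on the number of steps \cite[Theorem 5]{BJA}.

The later probabilistic results known to us concern Gaussian processes. Xodarev \cite{Xod} extends the rank count to scalar fractional Brownian motion and estimates the singular-value gap in the Brownian case. Huber \cite[Proposition II.8.2]{Hub} proves non-degeneracy of the signature covariance when the Cameron--Martin space contains the piecewise linear paths. For Brownian motion, orthogonal bases are constructed in \cite{CFL} and quantitative non-degeneracy is proved in \cite{LLL}. On the algebraic side, Lotter and Prei\ss{} \cite{LP} determine the linear relations satisfied by the signatures of all paths with a given number of segments. Densities were obtained earlier for the signature of fractional Brownian motion \cite{BFO}, and Geng and Wang \cite{GW} give criteria for a line integral or an iterated line integral along a hypoelliptic equation to have a density.

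\subsection*{Contributions.}
Theorem \ref{thm:local} weakens the hypotheses of \cite[Theorem 4]{BJA} to a pathwise condition on a continuous semimartingale, required only near time $T$ and only with positive probability. It also strengthens the conclusion. Linear independence says that a non-trivial combination is non-zero with positive probability, whereas we show that it is non-zero almost surely wherever the condition holds. Theorem \ref{thm:ball} makes this quantitative, uniformly over all processes with given ellipticity bounds. Theorem \ref{thm:grid} replaces the unspecified threshold of \cite[Theorem 5]{BJA} by the exact one, which is $N$ steps on any grid. Theorem \ref{thm:analytic} and Corollary \ref{cor:analytic} deal with diffusions that may be elliptic nowhere.

The proof in \cite{BJA} uses the rough path support theorem and hence the continuity of the It\^o map. In the setting of Theorems \ref{thm:local} and \ref{thm:ball} there is no such map. We use instead a feedback control and a zero--one law obtained by rescaling around the terminal time.

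\subsection*{Outline.}
Section \ref{sec:main} contains the statements. Section \ref{sec:ex} illustrates their scope and sharpness. All proofs are in Section \ref{sec:proofs}.

\section{Main results}\label{sec:main}

Throughout, $B$ is a basis of words for $\W_N$, filtrations satisfy the usual conditions and $|\cdot|$ is the Euclidean norm.

\subsection{Linear independence for continuous semimartingales}

Let $X=X_0+M+A$ be the canonical decomposition of an $\R^d$-valued continuous semimartingale, and let $\langle M\rangle$ be the matrix of brackets of its local martingale part.

\begin{definition}[Pathwise ellipticity]
Let $K\ge1$. At a given sample point, $X$ is $K$-elliptic on $[s,t]$ if for all $s\le u\le v\le t$,
\begin{equation}\label{eq:elliptic}
K^{-1}(v-u)I_d\le\langle M\rangle_v-\langle M\rangle_u\le K(v-u)I_d
\qquad\text{and}\qquad
\int_u^v|dA_r|\le K\sqrt{v-u}.
\end{equation}
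We denote by $E_t$ the event that $X$ is $K$-elliptic on $[s,t]$ for some $s<t$ and some $K\ge1$.
\end{definition}

In $E_t$, both $s$ and $K$ may depend on the sample point, and no integrability is asked of them.

\begin{theorem}\label{thm:local}
Let $X$ be a continuous semimartingale on $[0,T]$. For every $c\in\R^B\setminus\{0\}$,
\[
\PP\Big(E_T\cap\Big\{\sum_{\word w\in B}c_{\word w}\Sig_T^{\word w}=0\Big\}\Big)=0 .
\]
In particular, if $\PP(E_T)>0$, then $(\Sig_T^{\word w})_{\word w\in B}$ is a basis of $\Span(\Sig_T^{\word w}\mid\word w\in\W_{\le N})$.
\end{theorem}

The hypotheses of \cite[Theorem 4]{BJA} imply $\PP(E_T)=1$, because continuous coefficients are bounded along each path. When $K$ is deterministic, we can say more.

\begin{theorem}[Small-ball inequality]\label{thm:ball}
There are $\alpha=\alpha(d,N,K)>0$ and $C=C(d,N,K,T)<\infty$ with the following property. If $X$ is a continuous semimartingale which is almost surely $K$-elliptic on $[0,T]$, then
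\[
\PP\Big(\Big|\sum_{\word w\in B}c_{\word w}\Sig_T^{\word w}\Big|<\varepsilon|c|\Big)\le C\varepsilon^\alpha
\qquad\text{for all }c\in\R^B,\ \varepsilon>0 .
\]
\end{theorem}

\begin{corollary}\label{cor:design}
\begin{enumerate}[label=(\roman*)]
\item If $\PP(E_T)=1$, the matrix formed by $n$ independent copies of $(\Sig_T^{\word w})_{\word w\in B}$ has rank $\min(n,(d+1)^N)$ almost surely.
\item Under the hypothesis of Theorem \ref{thm:ball}, the smallest eigenvalue of $(\EE[\Sig_T^{\word v}\Sig_T^{\word w}])_{\word v,\word w\in B}$ is bounded below by a positive constant depending only on $(d,N,K,T)$.
\end{enumerate}
\end{corollary}

\begin{remark}
By (i), the least squares estimator is almost surely well defined as soon as there are $(d+1)^N$ observations. An inequality of the form given by Theorem \ref{thm:ball} is the small-ball condition used in \cite{Mou} to bound its risk. Such inequalities go back to Carbery and Wright \cite{CW} for polynomials of log-concave vectors. For the terminal value of a controlled martingale, which corresponds to $N=1$, related polynomial bounds appear in \cite{AT,GPZ}. Our constants are not explicit, so Theorem \ref{thm:ball} does not supersede the Brownian estimates of \cite{LLL,Xod}.
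\end{remark}

\subsection{The exact threshold for affine interpolations}

\begin{theorem}\label{thm:grid}
Let $0=t_0<\dots<t_n=T$ be any grid, and let $X^{(n)}$ be the affine interpolation on this grid of an $\R^d$-valued process $X$. Consider the terminal values of the components indexed by $B$ of the time-augmented signature of $X^{(n)}$.
\begin{enumerate}[label=(\roman*)]
\item If $n<N$, they are linearly dependent, whatever the law of $X$.
\item If $n\ge N$, they are linearly independent provided that the increments $(X_{t_j}-X_{t_{j-1}})_{1\le j\le n}$ have a joint density, or that $X$ is a continuous semimartingale with $\PP(E_{t_1}\cap\dots\cap E_{t_n})>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Thus the optimal value in \cite[Theorem 5]{BJA} is $n_0=N$, and the mesh plays no role. By \cite{LP}, the level-$N$ signatures of all paths in $\R^{d+1}$ with $n$ segments span the whole tensor space if and only if $n\ge\lfloor dN/(d+1)\rfloor+1$. The threshold here is different because the time increments are prescribed.
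\end{remark}

\subsection{The case of degenerate diffusions}

Let $\mathcal T$ be the tensor algebra over $\R^{1+d}$ truncated at order $N$, let $\g\subset\mathcal T$ be the Lie algebra generated by the canonical basis $e_0,\dots,e_d$, and let $G=\exp\g$. The truncated signature $S_t=(\Sig_t^{\word w})_{\word w\in\W_{\le N}}$ belongs to
\[
G_t=\{g\in G\mid g^{\word0}=t\}.
\]
The logarithm identifies $G_t$ with an affine hyperplane of $\g$, and densities on $G_t$ refer to its Lebesgue measure.

Let $V_0,\dots,V_m:\R^{1+d}\to\R^d$ be smooth, and real-analytic near the origin. Let $\beta$ be an $m$-dimensional Brownian motion, and assume that the solution of
\begin{equation}\label{eq:sde}
dX_t=V_0(t,X_t)\,dt+\sum_{k=1}^mV_k(t,X_t)\circ d\beta_t^k,\qquad X_0=0,
\end{equation}
does not explode on $[0,T]$. Define vector fields on $\R^{1+d}$ by $U_0=(1,V_0)$ and $U_k=(0,V_k)$ for $k\ge1$. H\"ormander's condition reads
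\begin{equation}\tag{H}\label{eq:H}
U_0,\dots,U_m\text{ and their iterated brackets span }\R^{1+d}\text{ at the origin.}
\end{equation}
It does not imply linear independence: for $X=(\beta,\int_0^\cdot\beta_sds)$ we have $\Sig_T^{\word2}=\Sig_T^{\word{10}}$. This relation comes from the one-form $dx^2-x^1dt$. The next theorem shows that, under \eqref{eq:H}, one-forms account for every obstruction to a density, at every order.

\begin{definition}[Constraint]
A constraint is a real-analytic one-form $\chi$, defined near the origin of $\R^{1+d}$, such that $\chi(U_k)=0$ for $k=0,\dots,m$.
\end{definition}

\begin{theorem}\label{thm:analytic}
For the solution of \eqref{eq:sde}, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item For every $t\in(0,T]$, $S_t$ has a density on $G_t$.
\item Condition \eqref{eq:H} holds, and there is no constraint $\chi$ for which $d\chi$ is a non-zero two-form with polynomial coefficients of degree at most $N-2$.
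\end{enumerate}
When they hold, $\sum_{\word w\in B}c_{\word w}\Sig_T^{\word w}\neq0$ almost surely for every $c\in\R^B\setminus\{0\}$.
\end{theorem}

We do not claim that (b) is necessary for linear independence in general. In the following two classes, however, independence can be characterized exactly. We say that it holds \emph{at all orders} if $(\Sig_T^{\word w})_{\word w\in\W_N}$ is linearly independent for every $N$.

\begin{corollary}\label{cor:analytic}
\begin{enumerate}[label=(\roman*)]
\item Suppose that $V_0,\dots,V_m$ are polynomial and that \eqref{eq:H} holds. Put $\sigma=(V_1,\dots,V_m)$. Linear independence holds at all orders if and only if $\det(\sigma\sigma^\top)$ is not the zero polynomial.
\item Let $d\ge2$, let $\beta$ be a scalar Brownian motion, let $f_2,\dots,f_d:\R\to\R$ be real-analytic, and put
\[
X_t=\Big(\beta_t,\int_0^tf_2(\beta_s)ds,\dots,\int_0^tf_d(\beta_s)ds\Big).
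\]
Linear independence holds at all orders if and only if $1,f_2,\dots,f_d$ are linearly independent over the polynomial ring $\R[x]$.
\end{enumerate}
\end{corollary}

\section{Examples}\label{sec:ex}

\begin{example}[It\^o processes]
Let $dX_t=b_tdt+\sigma_td\beta_t$ with progressively measurable coefficients. The event $E_T$ occurs if, near $T$, the matrix $\sigma_t\sigma_t^\top$ and its inverse are bounded and $b$ is either square integrable or $O((T-t)^{-1/2})$. Theorem \ref{thm:local} therefore covers all weak solutions of equations with measurable, locally bounded and locally uniformly elliptic coefficients. It covers the log-price in a rough volatility model with continuous positive volatility. It also covers the pair (price, variance) in the Heston model with correlation in $(-1,1)$, with or without the Feller condition, since the variance is almost surely positive at each fixed time.
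\end{example}

\begin{example}[Sharpness]
For the Brownian bridge from $0$ to $0$ on $[0,T]$ we have $\Sig_T^{\word1}=0$. Its bracket is $t$ and its drift is $-X_t/(T-t)$. By the law of the iterated logarithm, the variation of $A$ on intervals of length $r$ near $T$ is $O(\sqrt{r\log\log(1/r)})$. Thus the modulus $\sqrt{v-u}$ in \eqref{eq:elliptic} is optimal up to an iterated logarithm.

The process $X_t=(T-t)\beta_t$ also has $\Sig_T^{\word1}=0$. Its drift is bounded along each path and its diffusion coefficient is positive on $[0,T)$. Thus the lower bound in \eqref{eq:elliptic} cannot be replaced by non-degeneracy at every time before $T$.
\end{example}

\begin{example}[No density]
Fabes and Kenig \cite{FK} constructed driftless one-dimensional diffusions, with a continuous coefficient $\sigma(t,x)$ bounded above and away from zero, whose law at a given time is singular. Theorems \ref{thm:local} and \ref{thm:ball} apply to them, so their conclusions cannot be strengthened to the existence of a density.
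\end{example}

\begin{example}[A single noise]
With $f_j(x)=e^{(j-1)x}$, Corollary \ref{cor:analytic}(ii) gives linear independence at all orders, in any dimension, for a diffusion matrix of rank one. For $d=2$, independence holds at all orders exactly when $f_2$ is not a rational function.
\end{example}

\section{Proofs}\label{sec:proofs}

We use the following standard facts; see \cite{FV}. Elements of $G$ satisfy the shuffle identity for pairs of words of total length at most $N$. The inverse of $g\in G$ is obtained by reversing words and changing signs, so $|g^{-1}|=|g|\ge1$. The truncated signature solves $dS=S\circ d\widehat X$, $S_0=1$, and satisfies Chen's relation. We regard $\R^{1+d}$ as the first level of $\mathcal T$, and $\R^d$ as the span of $e_1,\dots,e_d$.

For $z,v\in\R^{1+d}$, the formula for the derivative of the exponential gives
\begin{equation}\label{eq:psi}
\psi_z(v):=\frac{d}{ds}\Big|_{s=0}e^ze^{sv}e^{-z-sv}
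=e^zve^{-z}-\int_0^1e^{rz}ve^{-rz}dr
=\sum_{k=1}^{N-1}\frac{k}{(k+1)!}\operatorname{ad}_z^kv .
\end{equation}
In particular $\psi_z(z)=0$.

\subsection{A deterministic independence result}

For $T>0$, let $\Pol_T$ be the space of restrictions to $G_T$ of linear forms on $\mathcal T$.

\begin{proposition}\label{prop:det}
For every basis of words $B$, and for $B=\W^*_{\le N}$, the coordinates $g\mapsto g^{\word w}$, $\word w\in B$, form a basis of $\Pol_T$. If $0=t_0<\dots<t_n=T$ with $n\ge N$, and $f\in\Pol_T$ vanishes at the time-augmented signature of every path that is affine on each $[t_{j-1},t_j]$, then $f=0$.
\end{proposition}

We deduce it from an interpolation lemma, which is proved afterwards.

\begin{lemma}\label{lem:box}
Let $0\le k\le N$, let $t_0<\dots<t_N$ and put $I_j=[t_{j-1},t_j]$. Let $p$ be a polynomial in $k$ variables of total degree at most $N-k$. If the integral of $p$ over $I_{j_1}\times\dots\times I_{j_k}$ vanishes for all $1\le j_1<\dots<j_k\le N$, then $p=0$. (For $k=0$, $p$ is a constant and its integral is that constant.)
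\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:det}]
A word of $\W^*_{\le N}$ has a unique expression $\word0_{a_1}\word{i_1}\cdots\word0_{a_k}\word{i_k}$ with $k\ge0$, non-zero letters $\word{i_l}$ and $a_1+\dots+a_k\le N-k$. For a Lipschitz path $x$, the corresponding component is
\[
\int_{0=s_0<s_1<\dots<s_k<T}\ \prod_{l=1}^k\frac{(s_l-s_{l-1})^{a_l}}{a_l!}\,\dot x^{i_l}_{s_l}\ ds_1\cdots ds_k .
\]
For fixed $k$, these polynomial kernels are linearly independent. A non-trivial combination of the components indexed by $\W^*_{\le N}$ is therefore of the form
\[
\sum_{k=0}^N\ \sum_{i_1,\dots,i_k=1}^d\ \int_{0<s_1<\dots<s_k<T}p_{i_1\cdots i_k}(s)\,\dot x^{i_1}_{s_1}\cdots\dot x^{i_k}_{s_k}\,ds,
\]
where $\deg p_{i_1\cdots i_k}\le N-k$ and these polynomials are not all zero.

If $x$ has constant velocity $u_j$ on $I_j=[t_{j-1},t_j]$, this is a polynomial in $(u_1,\dots,u_n)$. For $j_1<\dots<j_k$, the coefficient of $u_{j_1}^{i_1}\cdots u_{j_k}^{i_k}$ is the integral of $p_{i_1\cdots i_k}$ over $I_{j_1}\times\dots\times I_{j_k}$. By Lemma \ref{lem:box}, applied to the first $N$ intervals, one of these coefficients is non-zero. Hence the coordinates indexed by $\W^*_{\le N}$ are linearly independent on the signatures of these paths.

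There are $1+\sum_{k=1}^Nd(d+1)^{k-1}=(d+1)^N$ such coordinates. On the other hand, \eqref{eq:shuffle} holds on $G_T$ up to order $N$, so the $(d+1)^N$ coordinates indexed by any basis of words span $\Pol_T$. Thus $\dim\Pol_T=(d+1)^N$, and both assertions follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:box}]
We argue by induction on $k$, for all $N\ge k$ at once. The case $k=0$ is trivial. For $k\ge1$ and $0\le a\le N-k$, let $q_a(s)=\frac{d}{ds}\prod_{j=0}^a(s-t_j)$. This polynomial has degree $a$. Its integral is zero over each of $I_1,\dots,I_a$ and non-zero over $I_{a+1}$. Write
\[
p(s)=\sum_{a=0}^{N-k}q_a(s_1)\,r_a(s_2,\dots,s_k),\qquad \deg r_a\le N-k-a .
\]
Suppose that $p\neq0$, and let $a$ be the least index with $r_a\ne0$. Taking $j_1=a+1$ shows that $r_a$ has zero integral over $I_{j_2}\times\dots\times I_{j_k}$ whenever $a+2\le j_2<\dots<j_k\le N$. There are $N'=N-a-1$ intervals available, and $\deg r_a\le N'-(k-1)$. The induction hypothesis gives $r_a=0$, a contradiction.
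\end{proof}

\subsection{Proofs of Theorems \ref{thm:local} and \ref{thm:ball}}

The rescaling $u\mapsto T^{-1/2}X_{Tu}$ preserves \eqref{eq:elliptic} and multiplies each signature component by a power of $T$. We may therefore take $T=1$. Let $\mathcal C$ be the class of continuous semimartingales, on arbitrary filtered spaces, that are almost surely $K$-elliptic on $[0,1]$. Unless stated otherwise, constants $C$ depend only on $(d,N,K)$.

By Proposition \ref{prop:det}, we can fix finitely many piecewise affine paths $h_j$ starting at $0$, with time-augmented signatures $g_j\in G_1$, such that
\[
\|f\|=\max_j|f(g_j)|
\]
is a norm on $\Pol_1$. As $\Pol_1$ is finite-dimensional, each $f\in\Pol_1$ is the restriction of a linear form of norm at most $C_0\|f\|$, with $C_0=C_0(d,N)$.

For $\theta\in(0,1]$, let $\delta_\theta$ be the automorphism of $\mathcal T$ with $\delta_\theta e_0=\theta e_0$ and $\delta_\theta e_i=\sqrt\theta\,e_i$ for $i\ge1$. It maps $G_1$ onto $G_\theta$. For $f\in\Pol_1$ and $g\in G_{1-\theta}$, define $f_{g,\theta}\in\Pol_1$ by
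\[
f_{g,\theta}(x)=f(g\,\delta_\theta x).
\]
If $X$ is almost surely $K$-elliptic on $[1-\theta,1]$, then $X^\theta_u=\theta^{-1/2}(X_{1-\theta+\theta u}-X_{1-\theta})$ belongs to $\mathcal C$ for the filtration $(\F_{1-\theta+\theta u})_{u\le1}$. Denoting its truncated signature by $S^\theta$, Chen's relation gives
\begin{equation}\label{eq:zoom}
f(S_1)=f_{S_{1-\theta},\theta}(S_1^\theta).
\end{equation}

We need three lemmas, which are proved at the end of this subsection.

\begin{lemma}\label{lem:moment}
Let $\Theta$ be a $\mathcal T$-valued continuous semimartingale on $[0,1]$ with zero scalar component. Suppose that the trace of its bracket and the total variation of its finite variation part are bounded by a constant $L$. Then the solution of the It\^o equation $dZ=Z\,d\Theta$, $Z_0=1$, satisfies $\EE\sup_{t\le1}|Z_t|^2\le C(d,N,L)$. In particular, $\EE\sup_{t\le1}|S_t|^2\le C$ for $X\in\mathcal C$.
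\end{lemma}

\begin{lemma}\label{lem:zoom}
For $f\in\Pol_1$, $\theta\in(0,1]$, $g\in G_{1-\theta}$ and $x\in G_1$,
\[
\Big|\,\|f_{g,\theta}\|-|f_{g,\theta}(x)|\,\Big|\le C\sqrt\theta\,|g|\,|x|\,\|f\|
\qquad\text{and}\qquad
\|f\|\le C\theta^{-N}|g|\,\|f_{g,\theta}\| .
\]
\end{lemma}

\begin{lemma}\label{lem:steer}
Let $h:[0,1]\to\R^d$ be Lipschitz with $h_0=0$, let $S(h)$ be its truncated time-augmented signature, and let $\eta>0$. There is $p=p(d,N,K,h,\eta)>0$ such that $\PP(|S_1-S_1(h)|\le\eta)\ge p$ for all $X\in\mathcal C$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
Put
\[
\varphi(\varepsilon)=\sup\big\{\PP(|f(S_1)|<\varepsilon)\ \big|\ X\in\mathcal C,\ \|f\|=1\big\},
\qquad q=\lim_{\varepsilon\downarrow0}\varphi(\varepsilon).
\]
By Proposition \ref{prop:det} and the equivalence of norms, it suffices to prove $\varphi(\varepsilon)\le C\varepsilon^\alpha$.

For $X\in\mathcal C$ and $\|f\|=1$, write $F=f(S_1)$ and $R_\theta=\|f_{S_{1-\theta},\theta}\|$. Identity \eqref{eq:zoom}, Lemmas \ref{lem:moment} and \ref{lem:zoom} and the Cauchy--Schwarz inequality give $R_\theta>0$ and
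\begin{equation}\label{eq:R}
\EE\big|R_\theta-|F|\big|\le C\sqrt\theta,\qquad \EE[R_\theta^{-1}]\le C\theta^{-N}.
\end{equation}
Hence, for $r>0$,
\begin{equation}\label{eq:Rsmall}
\PP(R_\theta<2r)\le\varphi(3r)+C\sqrt\theta/r .
\end{equation}

We shall use the following \emph{conditioning principle}. Let $H(f)$ be either $\mathbf 1_{\{|F|<\varepsilon\}}$ or $R_\theta^{-\rho}$ with $\rho>0$. Any bound on $\EE[H(f)]$ that holds for all $X\in\mathcal C$ and all deterministic $f$ of norm one also bounds $\EE[H(f)\mid\F_0]$ for $\F_0$-measurable $f$ of norm one. Indeed, conditioning on an event of $\F_0$ of positive probability keeps $X$ in $\mathcal C$ and does not change its signature. This proves the claim when $f$ takes countably many values. The general case follows by approximation and Fatou's lemma, since $H$ is non-negative and lower semicontinuous in $f$.

\medskip\noindent\textbf{First step: $q<1$.}
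Choose $j$ with $|f(g_j)|=1$. If $|S_1-g_j|\le1/(2C_0)$, then $|F|\ge1/2$. Lemma \ref{lem:steer}, applied to the finitely many paths $h_j$, gives $\varphi(1/2)<1$.

\medskip\noindent\textbf{Second step: $q=0$.}
Let $0<\varepsilon<r$. By \eqref{eq:R},
\[
\PP(|F|<\varepsilon,\ R_\theta\ge2r)\le C\sqrt\theta/r,\qquad
\PP(R_\theta<\sqrt\varepsilon)\le C\theta^{-N}\sqrt\varepsilon .
\]
The event $\{\sqrt\varepsilon\le R_\theta<2r\}$ belongs to $\F_{1-\theta}$. On it, \eqref{eq:zoom} and the conditioning principle for $X^\theta$ give $\PP(|F|<\varepsilon\mid\F_{1-\theta})\le\varphi(\sqrt\varepsilon)$. Adding the three contributions and using \eqref{eq:Rsmall},
\[
\varphi(\varepsilon)\le C\sqrt\theta/r+C\theta^{-N}\sqrt\varepsilon+\varphi(\sqrt\varepsilon)\big(\varphi(3r)+C\sqrt\theta/r\big).
\]
Let $\varepsilon\to0$, then $\theta\to0$, then $r\to0$. We obtain $q\le q^2$, so $q=0$ by the first step.

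\medskip\noindent\textbf{Third step: a negative moment at one scale.}
Fix $r>0$ with $e^{4N}\varphi(3r)\le1$. For $\theta<e^{-4}$, put $\rho=4/\log(1/\theta)\in(0,1)$, so that $\theta^{-\rho}=e^4$. H\"older's inequality, \eqref{eq:R} and \eqref{eq:Rsmall} yield
\[
\EE[R_\theta^{-\rho}]\le(2r)^{-\rho}+\EE[R_\theta^{-1}]^\rho\,\PP(R_\theta<2r)^{1-\rho}
\le(2r)^{-\rho}+C^\rho e^{4N}\big(\varphi(3r)+C\sqrt\theta/r\big)^{1-\rho}.
\]
As $\theta\to0$, the right-hand side tends to $1+e^{4N}\varphi(3r)\le2$. We can thus fix $\theta$, depending only on $(d,N,K)$, such that
\begin{equation}\label{eq:neg}
\EE[R_\theta^{-\rho}]\le e=\theta^{-\rho/4}\qquad\text{for all }X\in\mathcal C,\ \|f\|=1 .
\end{equation}

\medskip\noindent\textbf{Fourth step: iteration.}
Let $f^{(k)}=f_{S_{1-\theta^k},\theta^k}$, whose norm is $R_{\theta^k}$. By Chen's relation, $f^{(k+1)}=(f^{(k)})_{g,\theta}$ with $g=S^{\theta^k}_{1-\theta}$. Applying \eqref{eq:neg} and the conditioning principle to $X^{\theta^k}$ gives
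\[
\EE[R_{\theta^{k+1}}^{-\rho}\mid\F_{1-\theta^k}]\le\theta^{-\rho/4}R_{\theta^k}^{-\rho}.
\]
Since $R_1=1$, it follows that $\EE[R_{\theta^k}^{-\rho}]\le\theta^{-k\rho/4}$. By Markov's inequality and \eqref{eq:R},
\[
\PP(|F|<\theta^{k/3})\le\PP(R_{\theta^k}<2\theta^{k/3})+\PP\big(\big|R_{\theta^k}-|F|\big|\ge\theta^{k/3}\big)
\le2\theta^{k\rho/12}+C\theta^{k/6}.
\]
As $\varphi$ is non-decreasing, $\varphi(\varepsilon)\le C\varepsilon^{\rho/4}$ for all $\varepsilon>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We prove the following statement, which contains the theorem by Proposition \ref{prop:det}:
\begin{equation}\label{eq:random}
\PP(E_T\cap\{f(S_T)=0\})=0\quad\text{for every $\F_0$-measurable $f$ with values in $\Pol_T\setminus\{0\}$.}
\end{equation}
Again take $T=1$. Fix a rational $s\in[0,1)$ and an integer $K\ge1$, and let
\[
\tau=\inf\{t\in[s,1]\mid X\text{ is not $K$-elliptic on }[s,t]\},\qquad\inf\emptyset=1 .
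\]
This is a stopping time, and by continuity $X$ is $K$-elliptic on $[s,\tau]$. Enlarge the space with an independent $d$-dimensional Brownian motion $W$, and put $\widetilde X_t=X_{t\wedge\tau}+W_t-W_{t\wedge\tau}$. Then $\widetilde X$ is almost surely $K$-elliptic on $[s,1]$, and its signature $\widetilde S$ agrees with $S$ up to time $\tau$.

By Lemma \ref{lem:zoom}, the $\F_s$-measurable element $f_{S_s,1-s}$ is non-zero. Identity \eqref{eq:zoom} and the conditioning principle give $\PP(f(\widetilde S_1)=0)\le\varphi(\varepsilon)$ for every $\varepsilon>0$. Hence $\PP(\tau=1,\ f(S_1)=0)=0$. The event $E_1$ is the union of the events $\{\tau=1\}$ over the countably many pairs $(s,K)$, which proves \eqref{eq:random}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:design}]
Given $k<(d+1)^N$ sample vectors, there is a non-zero $c$ orthogonal to them. By independence and Theorem \ref{thm:local}, the next sample vector is almost surely not orthogonal to $c$, so it increases the rank. This proves (i). For (ii), choose $\varepsilon$ with $C\varepsilon^\alpha\le1/2$ in Theorem \ref{thm:ball}. Then $\EE[(\sum_{\word w}c_{\word w}\Sig_T^{\word w})^2]\ge\varepsilon^2|c|^2/2$, the moments being finite by Lemma \ref{lem:moment}.
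\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:moment}]
Each component of $Z$ of level $k\ge1$ is a finite sum of integrals of components of lower level against components of $\Theta$. For a continuous adapted integrand $H$, Doob's inequality bounds the $L^2$ norm of the supremum of such an integral by $C(L)\|\sup|H|\|_{L^2}$. Induction on the level gives the estimate. For the signature, take $\Theta=\widehat X-\widehat X_0+\frac12\sum_{i,j}\langle M^i,M^j\rangle e_ie_j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:zoom}]
Since $x-g_j$ has zero scalar component, $|\delta_\theta(x-g_j)|\le\sqrt\theta\,|x-g_j|\le C\sqrt\theta\,|x|$. Hence $|f_{g,\theta}(x)-f_{g,\theta}(g_j)|\le C\sqrt\theta\,|g||x|\|f\|$ for every $j$, which gives the first inequality. For the second, $x_j=\delta_\theta^{-1}(g^{-1}g_j)$ belongs to $G_1$ and has norm at most $C\theta^{-N}|g|$. Therefore $|f(g_j)|=|f_{g,\theta}(x_j)|\le C\theta^{-N}|g|\|f_{g,\theta}\|$.
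\end{proof}

The use of Girsanov's theorem to keep a process near a given path is classical \cite{SV}. In Lemma \ref{lem:steer} the iterated integrals must be controlled too; for diffusions in divergence form this is done in \cite{CO}. A strong restoring drift may create a L\'evy area that survives in the limit \cite{FGL}. We avoid this by choosing a drift parallel to the displacement, which disappears from the computation because $\psi_y(y)=0$.

\begin{proof}[Proof of Lemma \ref{lem:steer}]
Let $\kappa\ge1$. Here constants may also depend on $h$, but not on $\kappa$ or $X$. Write $d\langle M\rangle_t=a_tdt$, with $a$ predictable and $K^{-1}I_d\le a_t\le KI_d$. Put
\[
Y=X-X_0-h,\qquad\tau=\inf\{t\mid|Y_t|\ge1\}\wedge1 ,
\]
and write $H^*=\sup_{t\le\tau}|H_t|$ for any process $H$.

\medskip\noindent\textbf{First step: change of measure.}
The martingale $L_t=-\kappa\int_0^{t\wedge\tau}(a_s^{-1}Y_s)\cdot dM_s$ satisfies $\langle L\rangle_1\le\kappa^2K$. Its stochastic exponential at time $1$ is thus the density of a probability $\QQ$ equivalent to $\PP$, and has second moment at most $e^{\kappa^2K}$. By the Cauchy--Schwarz inequality,
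\begin{equation}\label{eq:PQ}
\PP(\Gamma)\ge e^{-\kappa^2K}\QQ(\Gamma)^2\qquad\text{for every event }\Gamma .
\end{equation}
Under $\QQ$, the process $M'=M+\kappa\int_0^{\cdot\wedge\tau}Y_sds$ is a martingale with bracket $\langle M\rangle$. With $\xi=M'+A-h$, we have $dY=-\kappa Y\,dt+d\xi$ on $[0,\tau]$, and so
\[
Y_t=e^{-\kappa t}\xi_t+\kappa\int_0^te^{-\kappa(t-s)}(\xi_t-\xi_s)\,ds,\qquad t\le\tau .
\]
By \eqref{eq:elliptic}, the Burkholder--Davis--Gundy inequality and Kolmogorov's criterion, the $\frac13$-H\"older seminorm of $\xi$ has $L^2(\QQ)$ norm at most $C$. It follows that
\begin{equation}\label{eq:Ysmall}
\|Y^*\|_{L^2(\QQ)}\le C\kappa^{-1/3},\qquad\QQ(\tau<1)\le C\kappa^{-1/3}.
\end{equation}

\medskip\noindent\textbf{Second step: an equation without $\kappa$.}
Let $Z_t=S_te^{-Y_t}$ and $\psi^i(y)=\psi_y(e_i)$. Since $d\widehat X=d\widehat h+dY$, the Stratonovich chain rule and \eqref{eq:psi} give
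\[
dZ=Z\,e^Y(d\widehat h)e^{-Y}+\sum_{i=1}^d\big(Z\psi^i(Y)\big)\circ dY^i .
\]
We have $\sum_iY^i\psi^i(Y)=\psi_Y(Y)=0$, so the drift $-\kappa Y\,dt$ contributes nothing. In It\^o form, $dZ=Z(d\widehat h+d\Theta)$ on $[0,\tau]$, where
\[
d\Theta=\big(e^Y(d\widehat h)e^{-Y}-d\widehat h\big)+\sum_i\psi^i(Y)\,d\xi^i+\frac12\sum_{i,j}a^{ij}\big(\psi^j\psi^i+\partial_j\psi^i\big)(Y)\,dt .
\]
Now $\psi^i(0)=0$. Moreover $\partial_j\psi^i(0)=\frac12[e_j,e_i]$ is antisymmetric in $(i,j)$, while $a$ is symmetric. Consequently the coefficients of $d\widehat h$, $d\xi^i$ and $dt$ in $d\Theta$ are all bounded by $C|Y|$ on $[0,\tau]$. They have zero scalar component.

\medskip\noindent\textbf{Third step: conclusion.}
Lemma \ref{lem:moment}, applied under $\QQ$ to $\widehat h+\Theta$ stopped at $\tau$, gives $\|Z^*\|_{L^2(\QQ)}\le C$. By the Burkholder--Davis--Gundy inequality and \eqref{eq:Ysmall},
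\[
\EE_\QQ\Big[\Big(\int_0^\cdot Z\,d\Theta\Big)^*\Big]\le C\,\EE_\QQ[Z^*Y^*]\le C\kappa^{-1/3}.
\]
Since $Z-S(h)=\int_0^\cdot(Z-S(h))\,d\widehat h+\int_0^\cdot Z\,d\Theta$ on $[0,\tau]$, Gronwall's lemma gives $\EE_\QQ[(Z-S(h))^*]\le C\kappa^{-1/3}$. Also $(S-Z)^*\le CZ^*Y^*$, because $S=Ze^Y$. Therefore
\[
\QQ(|S_1-S_1(h)|>\eta)\le\QQ(\tau<1)+\eta^{-1}\EE_\QQ[(S-S(h))^*]\le C(1+\eta^{-1})\kappa^{-1/3}.
\]
Choose $\kappa$ so that the last expression is at most $1/2$. By \eqref{eq:PQ}, the lemma holds with $p=e^{-\kappa^2K}/4$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:grid}}

Put $\Delta_j=X_{t_j}-X_{t_{j-1}}$.

\medskip\noindent\textbf{First case: $n<N$.}
The $N$ components indexed by $\word0_k\word1$, $0\le k<N$, are linear forms in the $n$ variables $\Delta_1^1,\dots,\Delta_n^1$, so they are linearly dependent. These words belong to $\W^*_{\le N}$, whose $(d+1)^N$ components span all the others. The span therefore has dimension less than $(d+1)^N$, which is the cardinality of $B$.

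\medskip\noindent\textbf{Second case: $n\ge N$.}
By Proposition \ref{prop:det}, a non-trivial combination of the components indexed by $B$ is a non-zero polynomial in $(\Delta_1,\dots,\Delta_n)$. If the increments have a density, it is almost surely non-zero.

In the semimartingale case, we show by induction on $j$ that every non-zero polynomial $Q(\Delta_1,\dots,\Delta_j)$ is almost surely non-zero on $E_{t_1}\cap\dots\cap E_{t_j}$. This is clear for $j=0$. For $j\ge1$, consider the $\F_{t_{j-1}}$-measurable polynomial $y\mapsto Q(\Delta_1,\dots,\Delta_{j-1},y)$. By the induction hypothesis applied to one of its coefficients, it is almost surely not the zero polynomial on $E_{t_1}\cap\dots\cap E_{t_{j-1}}$. Replace it by $1$ on the event where it is zero. By the shuffle identity, a non-zero polynomial in the spatial increment defines a non-zero element of $\Pol_{t_j-t_{j-1}}$, at any truncation order not smaller than its degree. Statement \eqref{eq:random}, applied to the process restarted at $t_{j-1}$, completes the induction. \qed

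\subsection{Proof of Theorem \ref{thm:analytic}}

Let $\pi:\mathcal T\to\R^{1+d}$ be the projection on the first level. To a smooth map $u:\R^{1+d}\to\g$ we associate the vector field $\widetilde u(g)=g\,u(\pi g)$ on $G$. Since $\pi S_t=\widehat X_t$,
\begin{equation}\label{eq:lift}
dS_t=\widetilde U_0(S_t)\,dt+\sum_{k=1}^m\widetilde U_k(S_t)\circ d\beta_t^k,\qquad S_0=1 .
\end{equation}
Let $\mathfrak l\subset\g$ be the set of values at $1$ of the Lie algebra of vector fields generated by $\widetilde U_0,\dots,\widetilde U_m$. The theorem rests on two lemmas. The first is a standard argument, included for completeness; the second is the main point.

\begin{lemma}\label{lem:density}
Property (a) holds if and only if $\mathfrak l=\g$.
\end{lemma}

\begin{lemma}\label{lem:forms}
Property (b) holds if and only if $\mathfrak l=\g$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
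The lemmas give the equivalence. By Proposition \ref{prop:det}, a non-trivial combination of the coordinates indexed by $B$ is a non-zero function on $G_T$. It is polynomial in logarithmic coordinates, so its zero set is negligible. This gives the last assertion.
\end{proof}

We use three classical results.
\begin{itemize}
\item H\"ormander's theorem \cite{Hor}: if smooth vector fields $A_0,\dots,A_m$ and their brackets span the tangent space at each point of an open set, then $A_0+\frac12\sum_{k\ge1}A_k^2$ and its formal adjoint are hypoelliptic there.
\item Nagano's theorem \cite{Nag}: given a Lie algebra of real-analytic vector fields, through each point there passes a local analytic submanifold whose tangent space at each of its points is the set of values of these fields.
\item The flow theorem \cite[Section 4.7]{Kun}: for a stochastic differential equation with smooth coefficients, the solution map between two fixed times is almost surely a diffeomorphism from the open set of non-exploding initial points onto its image.
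\end{itemize}

\begin{proof}[Proof of Lemma \ref{lem:density}]
Suppose that $\mathfrak l=\g$. The brackets then span the tangent space on a relatively compact open neighbourhood $O\subset\{|g^{\word0}|<T\}$ of $1$. Let $\tau\le T$ be the exit time of $S$ from $O$, and put $\mu_t=\PP(S_t\in\cdot\,,\ t<\tau)$ and $\mu=\int_0^T\mu_t\,dt$. By It\^o's formula, the adjoint of the generator of \eqref{eq:lift} annihilates $\mu$ on $O\setminus\{1\}$. As $\mu(\{1\})=0$, H\"ormander's theorem shows that $\mu$ is absolutely continuous. Each $\mu_t$ is carried by $G_t$, so by uniqueness of disintegration $\mu_t$ is absolutely continuous on $G_t$ for almost every $t$.

Let $u\in(0,T]$, let $\mathcal N\subset G_u$ be negligible, and take such a $t<u$. In logarithmic coordinates with the time coordinate removed, \eqref{eq:lift} is a time-inhomogeneous equation with smooth coefficients. Its flow from $G_t$ to $G_u$ is independent of $\F_t$, and the preimage of $\mathcal N$ under it is almost surely negligible. Hence $\PP(S_u\in\mathcal N)\le\PP(\tau\le t)$. Letting $t\to0$ proves (a).

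Suppose now that $\mathfrak l\ne\g$. Nagano's theorem gives a submanifold $\Sigma\ni1$ of positive codimension to which all the $\widetilde U_k$ are tangent. Solving \eqref{eq:lift} on $\Sigma$ and using pathwise uniqueness, we see that $S$ stays in $\Sigma$ up to a positive stopping time. Thus $\PP(S_t\in\Sigma)>0$ for all small $t$. By Fubini's theorem, $\Sigma\cap G_t$ is negligible in $G_t$ for almost every $t$, so (a) fails.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:forms}]
Differentiation in $\mathcal T$ shows that $[\widetilde u,\widetilde v]=\widetilde w$, where
\begin{equation}\label{eq:bracket}
w=(\pi u)\cdot\nabla v-(\pi v)\cdot\nabla u+[u,v],
\end{equation}
the last bracket being that of $\g$. Put $\g'=[\g,\g]=\g\cap\ker\pi$ and $\mathfrak h=\mathfrak l\cap\g'$. Formula \eqref{eq:bracket} has two consequences. First, $\pi w$ is the bracket of the vector fields $\pi u$ and $\pi v$, so \eqref{eq:H} is equivalent to $\pi\mathfrak l=\R^{1+d}$. Second, if $u(0),v(0)\in\g'$, then $w(0)=[u(0),v(0)]$. Hence $\mathfrak h$ is a Lie subalgebra of $\g'$.

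\medskip\noindent\textbf{First step: $\mathfrak l=\g$ implies (b).}
Condition \eqref{eq:H} is clear. Let $\chi$ be a constraint such that $d\chi$ is polynomial of degree at most $N-2$. By Poincar\'e's lemma, $\chi=\omega-dP$ near the origin, where $\omega$ is a polynomial one-form of degree at most $N-1$ and $P$ is an analytic function. By the shuffle identity, the coefficients of $\omega$ can be written $\omega_i(\pi g)=\langle\ell_i,g\rangle$ with $\ell_i\in\Span(\W_{\le N-1})$. The function $\Phi(g)=\sum_{i=0}^d\langle\ell_i\word i,g\rangle$ then satisfies
\begin{equation}\label{eq:Phi}
d\Phi_g(gv)=\omega_{\pi g}(v),\qquad g\in G,\ v\in\R^{1+d}.
\end{equation}
Thus $J=\Phi-P\circ\pi$ satisfies $dJ_g(gv)=\chi_{\pi g}(v)$ near $1$. It is annihilated by every $\widetilde U_k$, and so by their brackets. These span the tangent space near $1$, so $dJ=0$ there. Hence $\chi=0$ near the origin, and $d\chi=0$.

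\medskip\noindent\textbf{Second step: construction of a polynomial one-form.}
Conversely, assume \eqref{eq:H} and $\mathfrak l\ne\g$. Then $\mathfrak h\ne\g'$. It follows that $\mathfrak h+[\g',\g']\ne\g'$. Otherwise, as $\mathfrak h$ is a subalgebra, repeated substitution would show that $\g'$ is the sum of $\mathfrak h$ and any term of its lower central series, and nilpotency would give $\g'=\mathfrak h$.

Choose a non-zero linear form $\lambda$ on $\g'$ that vanishes on $\mathfrak h+[\g',\g']$. By the Baker--Campbell--Hausdorff formula, $\lambda\circ\log$ is a homomorphism from $\exp\g'$ to $\R$. Define this time
\[
\Phi(g)=\lambda\big(\log(g\,e^{-\pi g})\big),\qquad\omega_z(v)=\lambda(\psi_z(v)).
\]
For $z=\pi g$ and $v\in\R^{1+d}$, the homomorphism property gives
\[
\Phi(ge^{sv})=\Phi(g)+\lambda\big(\log(e^ze^{sv}e^{-z-sv})\big).
\]
So \eqref{eq:Phi} holds, by \eqref{eq:psi}. Also $d\Phi_1=\lambda$ on $\g'$.

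The one-form $\omega$ is polynomial of degree at most $N-1$. Suppose that it were closed. It would then be the differential of $z\mapsto\int_0^1\omega_{sz}(z)ds$, which is zero because $\psi_{sz}(z)=0$. By \eqref{eq:Phi}, $\Phi$ would be annihilated by the fields $g\mapsto ge_i$ and by their brackets, so it would be constant. This contradicts $\lambda\neq0$. Hence $d\omega$ is a non-zero polynomial two-form of degree at most $N-2$.

\medskip\noindent\textbf{Third step: construction of a constraint.}
On $\R^{1+d}\times\R$, with last coordinate $y$, consider the fields $\overline U_k=U_k+\omega(U_k)\partial_y$. By \eqref{eq:Phi}, the map $(\pi,\Phi)$ sends $\widetilde U_k$ to $\overline U_k$. The values at the origin of the Lie algebra generated by the $\overline U_k$ therefore form the space
\[
\{(\pi v,d\Phi_1(v))\mid v\in\mathfrak l\}.
\]
Its projection on $\R^{1+d}$ is surjective by \eqref{eq:H}, and injective because $\lambda$ vanishes on $\mathfrak h$. The submanifold given by Nagano's theorem is thus, near the origin, the graph of an analytic function $P$. Tangency of $\overline U_k$ to this graph means that $\omega(U_k)=dP(U_k)$. So $\chi=\omega-dP$ is a constraint with $d\chi=d\omega$, and (b) fails.
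\end{proof}

\subsection{Proof of Corollary \ref{cor:analytic}}

\textbf{First step: a non-zero polynomial constraint prevents independence at all orders.}
In both cases the coefficients are analytic everywhere, so a polynomial constraint $\chi$ satisfies $\chi(U_k)=0$ on all of $\R^{1+d}$. For each integer $r\ge0$, the integral of $t^r\chi$ along a time-augmented path started at the origin is a fixed linear combination of its signature components, by the shuffle identity. Along $\widehat X$ it vanishes almost surely.

If independence held at all orders, this combination would vanish on $G_T$, at a sufficiently high truncation order. We would then have $\int_0^Tt^r\chi_{(t,x_t)}(1,\dot x_t)\,dt=0$ for every $r$ and every smooth path $x$ with $x_0=0$. By Weierstrass's theorem, $\chi_{(t,x_t)}(1,\dot x_t)=0$ for all $t$. At a given $t\in(0,T)$, the values $x_t$ and $\dot x_t$ are arbitrary, so $\chi=0$.

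\medskip\noindent\textbf{Second step: proof of (i).}
If $\det(\sigma\sigma^\top)$ is not the zero polynomial, the $U_k$ span $\R^{1+d}$ on a dense set. Every constraint is then zero, and Theorem \ref{thm:analytic} applies for every $N$. Otherwise, $\sigma$ has rank less than $d$ over the field of rational functions. Clearing denominators gives a non-zero polynomial row vector $p$ with $p\sigma=0$. Then $\sum_ip_i(dx^i-V_0^i\,dt)$ is a non-zero polynomial constraint.

\medskip\noindent\textbf{Third step: proof of (ii).}
Here $U_1=\partial_1$ and $U_0=\partial_t+\sum_{j\ge2}f_j(x^1)\partial_j$. A non-trivial relation $\sum_{j\ge2}c_jf_j=c_0$ with polynomial coefficients gives the non-zero polynomial constraint $\sum_{j\ge2}c_j(x^1)dx^j-c_0(x^1)dt$.

Assume that there is no such relation. The values at the origin of $\operatorname{ad}_{U_1}^kU_0$, $k\ge1$, are $\sum_{j\ge2}f_j^{(k)}(0)\partial_j$. They span the same space as $\partial_2,\dots,\partial_d$, since otherwise a non-trivial real combination of the $f_j$ would be constant. So \eqref{eq:H} holds.

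Every constraint has the form $\chi=\sum_{j\ge2}c_j\,(dx^j-f_j\,dt)$ with analytic functions $c_j(t,x)$. In $d\chi$, the coefficient of $dx^1\wedge dx^j$ is $\partial_1c_j$, and that of $dx^1\wedge dt$ is $-\partial_1\sum_jc_jf_j$. Suppose that $d\chi$ is polynomial, and fix $(t,x^2,\dots,x^d)$ near the origin. Then the $c_j$ and $\sum_jc_jf_j$ are polynomials in $x^1$ near $0$. By analyticity this gives a relation over $\R[x]$ between $1,f_2,\dots,f_d$, so all the $c_j$ vanish. Thus (b) holds for every $N$, and Theorem \ref{thm:analytic} applies. \qed

\end{document}
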